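\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{Frustration in Bipartite Graphs:\\ Covers, Colorings and the Bethe Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A double cover of a bipartite graph never has more independent sets or
matchings than two disjoint copies of the graph. Csikv\'ari asked whether
the same holds for proper $q$-colorings. We show that it fails for every
$q\ge3$, and for the antiferromagnetic Potts model at every temperature. It
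fails by an exponential factor, for covers with any number of sheets greater
than one, on graphs of bounded degree and arbitrarily large girth. We draw
three consequences. First, we determine exactly which Potts models obey the
covering inequality on bipartite graphs. Second, the free energy need not
converge along a sequence of bipartite graphs converging locally to a tree,
in contrast to the theorem of Sly and Sun for two-spin systems. Third, if
short cycles are allowed, both failures occur for regular graphs. We also
show that the Bethe approximation can exceed the partition function of a
bipartite graph by an exponential factor.
\end{abstract}

\section{Introduction}\label{intro}

A system of spins is `frustrated' when its local preferences cannot all be
met at once. One way to detect frustration is to unroll the cycles
responsible for it. For example, a triangle has $6$ proper colorings with
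three colors, so two disjoint triangles have $36$. A hexagon also covers the
triangle twice, but it has $66$. The nontrivial cover does better because it
has no odd cycle.

A bipartite graph has no odd cycles to begin with, so one may expect its
trivial covers to be the best. If $Z$ counts configurations and $H$ is a
$k$-fold cover of $G$, this expectation is the {\bf covering inequality}
\begin{equation}\label{covering}
Z(H)\le Z(G)^k .
\end{equation}
It is often a theorem. Ruozzi proved it for log-supermodular models,
including independent sets in bipartite graphs \cite{R1}, and for the
ferromagnetic Potts model on any graph \cite{R2}. He deduced that the Bethe
approximation is a lower bound for the partition function of these models.
Csikv\'ari proved the case $k=2$ for matchings in bipartite graphs, and used
it to give new proofs of the lower bounds of Schrijver and Gurvits
\cite{C1}. He then applied the method to many other models, and raised the
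question of whether proper colorings obey the same inequality \cite{C2}.

A second sign that frustration is absent is that the free energy per vertex
depends only on the local structure of the graph. For sequences of graphs
converging locally to a tree, Dembo and Montanari proved this for the
ferromagnetic Ising model \cite{DM}; see \cite{DMS} for the general program.
Sly and Sun proved it for the hard-core and antiferromagnetic Ising models,
provided the graphs are bipartite \cite{SS}.

What about three or more colors? There is some evidence that bipartite
graphs are still well behaved. Two vertices on the same side are at least as
likely to share a color as two independent vertices would be \cite{FS,CL}.
The free energy of a random regular bipartite graph agrees with the Bethe
prediction \cite{GSV}. And for colorings of graphs with maximum degree
$\Delta$, the free energy is local when $q>2\Delta$ \cite{BCKL}, or when
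$q>\Delta$ and the girth tends to infinity \cite{BG}. The closest negative
result we know of in the literature is an example of Peled and Spinka
\cite{PS}, showing that a natural form of positive association fails for
random 3-colorings of a bipartite graph.

Here we show that bipartite graphs can be frustrated as soon as $q\ge3$. The
covering inequality, the locality of the free energy, and the Bethe lower
bound all fail, for colorings and for every antiferromagnetic Potts model.

The mechanism is easiest to see if we may restrict some vertices on the left
side to the color $1$, and others to the colors $1$ and $2$. A path can then
carry two signals: whether color $1$ is favored over color $2$, and whether
these two together are favored over the rest. The first signal always
encourages two left vertices to agree. But the second can be coupled to a
left vertex with either sign, and by attaching leaves we can make it decay
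more slowly than the first. This gives a tree in which two left vertices are
negatively correlated. To remove the restrictions on colors, we let large
sets of extra vertices impose them by entropy. This use of complete
bipartite graphs is familiar from the complexity of approximate counting
\cite{DGGJ}, as is the idea of treating the phase of a large bipartite graph
as a single spin \cite{Sly}.

Section \ref{statements} gives the definitions and the two main theorems.
Section \ref{consequences} derives their consequences. In Section \ref{tree}
we construct the tree just described, and in Section \ref{lists} we explain
how to impose the restrictions. Section \ref{proofs} puts these together to
prove the main theorems. Appendix \ref{appendix} supplies a lemma on random
covers.

\section{Covers and Free Energy}\label{statements}

All our graphs are finite and simple, and $|G|$ is the number of vertices of
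$G$. We write $[q]=\{1,\dots,q\}$ and use the conventions $0^0=1$ and
$0\log0=0$.

\begin{definition}
Given an integer $q\ge2$ and a real number $\beta\ge0$, the {\bf partition
function} and {\bf free energy} of the Potts model on a graph $G$ are
\[
Z(G)=\sum_{\chi\colon V(G)\to[q]}\beta^{m(\chi)},\qquad
p(G)=\frac{\log Z(G)}{|G|},
\]
where $m(\chi)$ is the number of edges whose ends have the same color. We
call any such $\chi$ a {\bf coloring}, and $\beta^{m(\chi)}$ its {\bf
weight}.
\end{definition}

The model is antiferromagnetic when $\beta<1$. When $\beta=0$, the partition
function counts proper colorings. The weight of a coloring is a product of
entries of the $q\times q$ matrix
\[
K=J-tI,\qquad t=1-\beta,
\]
one for each edge, where $J$ is the all-ones matrix. Note that $K$ acts as
$q-t$ on constant vectors and as $-t$ on vectors whose entries sum to zero.

\begin{definition}
A {\bf $k$-fold cover} of $G$ is a graph obtained by replacing each vertex
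$x$ by a set of $k$ vertices, said to lie over $x$, and each edge $xy$ by a
perfect matching between the vertices over $x$ and those over $y$.
\end{definition}

A cover of a bipartite graph is bipartite, and passing to a cover preserves
degrees and does not decrease girth. Inequality (\ref{covering}) says that
it does not increase the free energy. Our main result is that it can:

\begin{thm}\label{main}
Let $q\ge3$ and $0\le\beta<1$. There are a connected bipartite graph $G_0$
and a number $\varepsilon>0$ with the following property. For every $g$
there is a cover $G$ of $G_0$, of girth greater than $g$, which has for every
$k\ge2$ a $k$-fold cover $G^{(k)}$ with
\[
p(G^{(k)})\ge p(G)+\varepsilon .
\]
\end{thm}

\begin{proof} See Section \ref{proof_main}. \end{proof}

Next we recall the Bethe approximation \cite{YFW}. Write $\Ent$ for Shannon
entropy. A system of {\bf pseudomarginals} $\tau$ on $G$ consists of a
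probability distribution $\tau_x$ on $[q]$ for each vertex $x$, and for each
edge $xy$ a distribution $\tau_{xy}$ on $[q]^2$ with marginals $\tau_x$ and
$\tau_y$.

\begin{definition}
The {\bf Bethe approximation} $Z_B(G)$ is the maximum of $\exp\Phi(\tau)$
over all systems of pseudomarginals, where
\[
\Phi(\tau)=\sum_x\Ent(\tau_x)
+\sum_{xy\in E(G)}\Big(\sum_{i,j}\tau_{xy}(i,j)\log K_{ij}-I(\tau_{xy})\Big)
\]
and $I(\tau_{xy})=\Ent(\tau_x)+\Ent(\tau_y)-\Ent(\tau_{xy})$.
\end{definition}

\begin{thm}\label{bethe}
Let $q\ge3$ and $0\le\beta<1$. There are a number $\varepsilon>0$ and
arbitrarily large bipartite graphs $G$ with
\[
Z(G)\le e^{-\varepsilon|G|}\,Z_B(G).
\]
\end{thm}

\begin{proof} See Section \ref{proof_bethe}. \end{proof}

\section{Consequences}\label{consequences}

\subsection{The Covering Inequality}

Together with Ruozzi's work, Theorem \ref{main} decides the covering
inequality for all Potts models on bipartite graphs.

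\begin{corollary}
Fix $q\ge2$, $\beta\ge0$ and $k\ge2$. Inequality (\ref{covering}) holds for
all $k$-fold covers of all bipartite graphs if and only if $q=2$ or
$\beta\ge1$.
\end{corollary}

\begin{proof}
For $\beta\ge1$, Ruozzi proved (\ref{covering}) for every $k$-fold cover of
every graph \cite{R2}. If $q=2$ and $0<\beta<1$, exchanging the two colors
on one side shows that the partition function at $\beta$ is
$\beta^{|E(G)|}$ times the one at $1/\beta$, so the inequality holds again.
The case $q=2$, $\beta=0$ follows by continuity. Theorem \ref{main} gives
counterexamples in all other cases.
\end{proof}

\subsection{Local Convergence}

A sequence of graphs of bounded degree {\bf converges locally}, in the sense
of Benjamini and Schramm \cite{BS}, if for every $r$ the distribution of the
rooted ball of radius $r$ about a uniformly random vertex converges.

\begin{corollary}\label{local}
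Let $q\ge3$ and $0\le\beta<1$. There is a locally convergent sequence of
bipartite graphs, with bounded degree and girth tending to infinity, along
which the free energy does not converge.
\end{corollary}

\begin{proof}
Let $G_g$ be the cover that Theorem \ref{main} provides for the number $g$,
and consider the sequence
\[
G_1,\;G_1^{(2)},\;G_2,\;G_2^{(2)},\;\dots .
\]
In a cover of $G_0$ of girth greater than $2r+1$, the ball of radius $r$
about a vertex over $x$ is the corresponding ball in the universal cover of
$G_0$. Equally many vertices lie over each $x$. So, the sequence converges
locally. But $p(G_g^{(2)})-p(G_g)\ge\varepsilon$ for every $g$.
\end{proof}

Thus no formula in terms of the limiting tree can give the free energy of
all locally tree-like bipartite graphs.

\subsection{Regular Graphs}

The graph $G_0$ is not regular. We can repair this at the price of
introducing short cycles.

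\begin{corollary}
Let $q\ge3$ and $0\le\beta<1$. For all sufficiently large $\Delta$ and all
$k\ge2$, inequality (\ref{covering}) fails for some $\Delta$-regular
bipartite graph. Moreover, the free energy fails to converge along some
locally convergent sequence of $\Delta$-regular bipartite graphs.
\end{corollary}

\begin{proof}
Take $G_0$ and $\varepsilon$ from Theorem \ref{main}, and let $\Delta$ be at
least the maximum degree of $G_0$. A {\bf bead} is a copy of
$K_{\Delta,\Delta}$ with one edge removed; the ends of that edge are its
terminals. A {\bf rope} from $x$ to $y$ consists of $d$ beads, strung in
series between $x$ and $y$ using $d+1$ edges attached at the terminals.
Given a cover $G$ of $G_0$, form $R(G)$ by taking two copies of $G$ and
joining the two copies of each vertex $x$ by $\Delta-\deg x$ ropes. This
graph is $\Delta$-regular. It is bipartite, with the sides exchanged in the
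second copy of $G$. The operation $R$ preserves $k$-fold covers and local
convergence.

Let $B_{ij}$ be the total weight of the colorings of a bead that give its
terminals the colors $i$ and $j$. The matrix $B$ is nonnegative, nonzero and
invariant under permutations of the colors. So it acts on vectors of sum
zero by a scalar whose absolute value is at most its eigenvalue on constant
vectors. For $K$, the ratio of the corresponding absolute values is
$t/(q-t)\le1/2$. A rope contributes the matrix $(KB)^dK$. Hence we can fix
$d$ so that all entries of this matrix lie within a factor
$e^{\varepsilon/(2\Delta)}$ of some constant $C>0$.

The graph $R(G)$ has $\alpha|G|$ ropes and $\alpha'|G|$ vertices, where
$\alpha\le\Delta$ and $\alpha'$ are the same for all covers $G$ of $G_0$.
Summing over the colors inside the ropes gives
\[
\big|\,\alpha'p(R(G))-2p(G)-\alpha\log C\,\big|\le\varepsilon/2 .
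\]
For the graphs in Theorem \ref{main} we obtain
$p(R(G^{(k)}))\ge p(R(G))+\varepsilon/\alpha'$. This proves the first claim.
For the second, apply $R$ to the sequence in Corollary \ref{local}.
\end{proof}

We have not tried to make the degrees small. Nor do we decide whether the
free energy converges for bipartite graphs that are both regular and of
growing girth.

\section{A Frustrated Tree}\label{tree}

From now on we fix $q\ge3$ and $0\le\beta<1$, so that $0<t\le1$. We call the
two sides of a bipartite graph `left' and `right'.

Given $n\ge0$, build a tree $T$ from a path $v_0,v_1,\dots,v_{2n+1}$, whose
vertices of even index are on the left, as follows:
\begin{itemize}
\item attach to $v_0$ two paths of length two, ending in leaves $u$ and $z$;
\item attach to $v_{2n+1}$ two leaves $u'$ and $z'$;
\item attach one {\bf side leaf} to each of $v_1,v_3,\dots,v_{2n-1}$.
\end{itemize}
All the leaves are on the left. Call a coloring of $T$ {\bf admissible} if
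$z$ and $z'$ have color $1$ and every other leaf has color $1$ or $2$. For
$i,j\in\{1,2\}$, let $F_{ij}$ be the total weight of the admissible
colorings in which $u$ has color $i$ and $u'$ has color $j$.

\begin{lemma}\label{negative}
The entries of $F$ are positive, and $\det F<0$ when $n$ is sufficiently
large.
\end{lemma}

\begin{proof}
Any coloring that uses colors $1,2$ on the left and color $3$ on the right
has weight $1$. This proves positivity.

Let $e_1,\dots,e_q$ be the standard basis of $\R^q$, and put $e=e_1+e_2$ and
$\xi=e_1-e_2$. We multiply vectors entrywise. Summing over the color of a
side leaf inserts the diagonal matrix $D$ with diagonal
\[
Ke=(2-t,\,2-t,\,2,\dots,2).
\]
So, with $Q=KDK$, we have
\[
F_{ij}=\ip{\phi_i}{Q^nK\psi_j},\qquad
\phi_i=(K^2e_1)(K^2e_i),\qquad \psi_j=(Ke_1)(Ke_j).
\]

Let $P$ be the plane spanned by $e$ and $e'=e_3+\dots+e_q$. It is orthogonal
to $\xi$, and both $K$ and $D$ preserve $P$ and $\R\xi$. We have
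\[
K\xi=-t\xi,\qquad Q\xi=\lambda_0\xi\quad\text{where }\lambda_0=t^2(2-t),
\qquad \det(K|_P)=-t(q-t).
\]
Let $\lambda_1\ge\lambda_2$ be the eigenvalues of the symmetric operator
$Q|_P$. We claim that
\begin{equation}\label{slow}
\lambda_2>\lambda_0 .
\end{equation}
Indeed, for any nonzero $x\in P$,
\[
\ip{x}{Qx}=(2-t)\|Kx\|^2+t\sum_{i\ge3}(Kx)_i^2 .
\]
Since $q-t>t$, the first term is at least $\lambda_0\|x\|^2$, with equality
only if the entries of $x$ sum to zero. In that case $Kx=-tx$ and
$x_3\ne0$, so the second term is positive. This proves (\ref{slow}).

Now fix $h\in\{1,2\}$ and put $y=K^he\in P$. Then $y_3>0$, and $K^he_1$ and
$K^he_2$ equal $\frac12(y\pm(-t)^h\xi)$. Since $\xi^2=e$ and $y\xi=y_1\xi$,
\begin{align*}
4(K^he_1)(K^he_1)&=y^2+t^{2h}e+2(-t)^hy_1\,\xi,\\
4(K^he_1)(K^he_2)&=y^2-t^{2h}e .
\end{align*}
Compute determinants in the orthonormal basis of $P$ obtained by normalizing
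$e,e'$. The projections to $P$ of these two vectors have determinant
\[
2t^{2h}\det(e,y^2)>0 .
\]
Thus, if a bar denotes projection to $P$, both $\det(\bar\phi_1,\bar\phi_2)$
and $\det(\bar\psi_1,\bar\psi_2)$ are positive. The matrix
$\bar F_{ij}=\ip{\bar\phi_i}{Q^nK\bar\psi_j}$ therefore satisfies
\[
\det\bar F=\det(\bar\phi_1,\bar\phi_2)\,\det(Q^nK|_P)\,
\det(\bar\psi_1,\bar\psi_2)=-C(\lambda_1\lambda_2)^n
\]
with $C>0$ independent of $n$.

Since $\phi_2$ and $\psi_2$ lie in $P$, the matrices $F$ and $\bar F$ differ
only in their $(1,1)$ entry, and there they differ by $O(\lambda_0^n)$. Also
$F_{22}=O(\lambda_1^n)$. Hence
\[
\det F=-C(\lambda_1\lambda_2)^n+O\big((\lambda_1\lambda_0)^n\big),
\]
which is negative for large $n$ by (\ref{slow}).
\end{proof}

\begin{example}
\textup{For proper 3-colorings we have $\phi_1=(4,1,1)$, $\phi_2=(2,2,1)$,
$\psi_1=(0,1,1)$ and $\psi_2=(0,0,1)$. Taking $n=5$ gives
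\[
Q^5K\psi_1=(8185,8184,4597),\qquad Q^5K\psi_2=(4597,4597,2578),
\]
so
\[
F=\begin{pmatrix}45521&25563\\37335&20966\end{pmatrix},\qquad \det F=-1319 .
\]}
\end{example}

We fix $n$ so that $\det F<0$ for the rest of the paper.

\section{Enforcing Lists}\label{lists}

Lemma \ref{negative} concerns colorings in which certain vertices must take
their colors from given lists. The Potts model has no such constraints, so
we must arrange for the graph to impose them.

\begin{definition}
A {\bf marked graph} is a bipartite graph $S$ in which some vertices are
assigned a {\bf level} in $\{1,2,3\}$. We require every right vertex that
has a level to be isolated.
\end{definition}

A {\bf chain} is a triple $\A=(A_1\subseteq A_2\subseteq A_3)$ of subsets of
$[q]$. It gives a left vertex of level $i$ the list $A_i$, a right vertex of
level $i$ the list $[q]\setminus A_i$, and every other vertex the list
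$[q]$. Let $Z(S;\A)$ be the total weight of the colorings of $S$ that
respect these lists, and put
\[
W(S)=\max_\A Z(S;\A).
\]
This is positive: take every $A_i$ to be $\{1\}$, and use color $1$ on the
left and color $2$ on the right.

\begin{definition}
The graph $S[N]$ is obtained from $N$ disjoint copies of $S$ by adding an
edge from every left vertex of level $i$ to every right vertex of level $j$,
in the same or any other copy, whenever $i\le j$.
\end{definition}

Any chain gives disjoint lists to the ends of each added edge, so
$Z(S[N])\ge W(S)^N$. We show that this is nearly sharp, not only for $S[N]$
but also for its sufficiently well mixed covers.

\begin{definition}\label{uniform_def}
An $M$-fold cover $G$ of $S[N]$ is {\bf $\delta$-uniform} if there are at
least $\delta^2N^2M/4$ edges between any two sets $X,Y\subseteq V(G)$ such
that:
\begin{itemize}
\item $X$ and $Y$ each have at least $\delta NM$ vertices;
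\item in $S[N]$, every vertex in the image of $X$ is adjacent to every
vertex in the image of $Y$.
\end{itemize}
\end{definition}

Note that $S[N]$ is a $\delta$-uniform cover of itself for every
$\delta>0$.

\begin{proposition}\label{upper}
Given a marked graph $S$ and $\eta>0$, there is $\delta>0$ such that the
following holds for all sufficiently large $N$ and all $M$. If $G$ is a
$\delta$-uniform $M$-fold cover of $S[N]$ in which each copy of $S$ lifts to
$M$ disjoint copies of $S$, then
\[
Z(G)\le\big(e^\eta\,W(S)\big)^{NM}.
\]
\end{proposition}

\begin{proof}
Write $W=W(S)$ and $L=NM$. The graph $G$ consists of $L$ copies of $S$,
which we call {\bf pieces}, together with lifts of the added edges. Its
vertices inherit their levels from $S$. Choose $0<\theta\le1$, and then
$\delta>0$, so that
\[
W+\theta q^{|S|}\le e^{\eta/3}W,\qquad \theta^{-6q\delta}\le e^{\eta/3}.
\]

Call a coloring of $G$ {\bf bad} if it has at least $\delta^2NL/4$
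monochromatic edges. The bad colorings have total weight at most
$(q^{|S|}\beta^{\delta^2N/4})^L$. Since $\beta<1$, this is at most $W^L$
when $N$ is large.

Now take a coloring that is not bad. Let $C_j$ be the set of colors that
appear on at least $\delta L$ right vertices of level $j$, and define a
chain by
\[
A_i=[q]\setminus\bigcup_{j\ge i}C_j .
\]
How many vertices violate their lists? If a right vertex of level $j$ does
so, its color is not in $C_j$. So there are fewer than $\delta L$ such
vertices of each level and color. If a left vertex of level $i$ does so, its
color lies in $C_j$ for some $j\ge i$. Again there are fewer than $\delta L$
such vertices of each level and color, since otherwise $\delta$-uniformity
would make the coloring bad. Thus the coloring respects $\A$ on all but at
most $6q\delta L$ pieces.

Fix $\A$, and let us bound the total weight of the colorings with this last
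property. Deleting the added edges can only increase weights. After deleting
them, multiply the weight of each coloring by $\theta$ for every piece on
which it violates $\A$. The sum of these modified weights over all colorings
factors over the pieces, and is at most $(W+\theta q^{|S|})^L$. So the total
weight in question is at most
\[
\theta^{-6q\delta L}\big(W+\theta q^{|S|}\big)^L\le\big(e^{2\eta/3}W\big)^L .
\]
There are $4^q$ chains. Hence $Z(G)\le(4^q+1)(e^{2\eta/3}W)^L$, which gives
the result when $N$ is large.
\end{proof}

We also need to control which chain attains the maximum. The chains relevant
to our tree are
\[
\A^s=([1],[s],[2]),\qquad s=1,2 .
\]
To {\bf pad} a marked graph $c$ times means to add the following isolated
vertices: $c$ left and $(q-1)c$ right vertices of level $1$, and $2c$ left
and $(q-2)c$ right vertices of level $3$. This multiplies both numbers
$Z(S;\A^s)$ by $\gamma^c$, where
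\[
\gamma=4\,(q-1)^{q-1}(q-2)^{q-2}.
\]

\begin{lemma}\label{padding}
Suppose $Z(S_0;\A^1)>0$, and let $S$ be obtained by padding $S_0$
sufficiently many times. Then $W(S)=\max\big(Z(S;\A^1),Z(S;\A^2)\big)$.
\end{lemma}

\begin{proof}
Padding $c$ times multiplies $Z(S_0;\A)$ by
$\big(h_1(|A_1|)\,h_2(|A_3|)\big)^c$, where $h_j(x)=x^j(q-x)^{q-j}$. On the
interval $[0,q]$, the function $h_j$ has a unique maximum at $x=j$. So for
large $c$, a maximizing chain has $|A_1|=1$ and $|A_3|=2$. After a
permutation of the colors, any such chain is $\A^1$ or $\A^2$.
\end{proof}

\section{Proofs of the Main Theorems}\label{proofs}

In both proofs we give the leaves $z,z'$ of $T$ level $1$, and the side
leaves level $3$. The proofs differ in how they treat $u$ and $u'$.

\subsection{Covers of Large Girth}\label{proof_main}

Here the choice between $\A^1$ and $\A^2$ plays the role of a spin. A well
mixed cover must make one choice throughout, while a cover with several
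separate sheets can alternate.

\begin{proof}[Proof of Theorem \ref{main}]
Give $u$ and $u'$ level $2$. For $s,s'\in\{1,2\}$, put
\[
f_{ss'}=\sum_{i\le s}\,\sum_{j\le s'}F_{ij}.
\]
This is the weight of the admissible colorings of $T$ in which $u$ has a
color in $[s]$ and $u'$ has a color in $[s']$. The matrix $f$ has positive
entries, and $\det f=\det F<0$.

We make three choices. First choose an integer $r\ge1$ with
\[
(f_{12}f_{21})^r>2\,(f_{11}f_{22})^r .
\]
Next choose an integer $b\ge1$ with $(q-2)^bf_{22}^r\le(q-1)^bf_{11}^r$.
Then let $a\ge0$ be the largest integer with
$2^a(q-2)^bf_{22}^r\le(q-1)^bf_{11}^r$.

Take $r$ disjoint copies of $T$, together with $a$ isolated left vertices
and $b$ isolated right vertices of level $2$. Pad this marked graph $c\ge1$
times, as in Lemma \ref{padding}, and call the result $S$. Define
\[
w_{ss'}=\gamma^c\,s^a\,(q-s)^b\,f_{ss'}^r ,
\]
so that $Z(S;\A^s)=w_{ss}$. Our choices give
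\[
w_{22}\le w_{11}<2w_{22},\qquad w_{12}w_{21}>2w_{11}w_{22}.
\]
It follows that
\[
W(S)=w_{11},\qquad \kappa:=\frac{w_{12}w_{21}}{w_{11}^2}>1 .
\]

Apply Proposition \ref{upper} with $\eta=\frac16\log\kappa$ to obtain
$\delta$. Fix $N$ large enough for both that proposition and Lemma
\ref{random} in the Appendix, and let $G_0=S[N]$. This graph is bipartite.
It is connected, since the added edges connect all vertices having a level,
and every copy of $T$ contains such a vertex. Given $g$, Lemma \ref{random}
provides a $\delta$-uniform $M$-fold cover $G$ of $G_0$ of girth greater
than $g$. Since $S$ is a forest, each copy of it lifts to $M$ disjoint
copies. So Proposition \ref{upper} gives
\begin{equation}\label{small}
|S|\,p(G)\le\log w_{11}+\tfrac16\log\kappa .
\end{equation}

Now define $G^{(k)}$ on the vertex set $V(G)\times\Z/k$. An edge $xy$ of
$G$, with $x$ on the left, lifts to the edges from $(x,i)$ to $(y,i)$, with
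one exception. If $x$ lies over a copy of $u'$ and $y$ has level $2$, it
lifts to the edges from $(x,i)$ to $(y,i+1)$. Only added edges are
exceptional, so each sheet $V(G)\times\{i\}$ still contains $NM$ pieces.

Choose any numbers $s_i\in\{1,2\}$ for $i\in\Z/k$. On sheet $i$, impose the
lists given by $\A^{s_i}$, except that vertices over copies of $u'$ get the
list $[s_{i+1}]$. Then the ends of every added edge have disjoint lists.
Indeed, left vertices of level $1$ have list $\{1\}$, and no right vertex
with a level may use color $1$. Right vertices of level $3$ avoid $[2]$,
which contains the list of every left vertex with a level. Finally, an edge
between two vertices of level $2$ joins a list $[s_j]$ to its complement,
where $j$ is the sheet of its right end.

The colorings that respect these lists therefore contribute independently on
each piece, and a piece in sheet $i$ contributes $w_{s_is_{i+1}}$. Thus
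\[
Z(G^{(k)})\ge\prod_{i\in\Z/k}w_{s_is_{i+1}}^{NM}.
\]
For $0\le i<k$, take $s_i=1$ when $i$ is even and $s_i=2$ when $i$ is odd.
The product becomes $\big(w_{11}^k\kappa^{\lfloor k/2\rfloor}\big)^{NM}$.
Since $\lfloor k/2\rfloor\ge k/3$, we get
\[
|S|\,p(G^{(k)})\ge\log w_{11}+\tfrac13\log\kappa .
\]
Comparing with (\ref{small}) proves the theorem, with
$\varepsilon=(\log\kappa)/(6|S|)$.
\end{proof}

\subsection{The Bethe Approximation}\label{proof_bethe}

On a graph with a single cycle, the partition function is the trace of a
transfer matrix, while the Bethe approximation is governed by its largest
eigenvalue; compare Weiss \cite{Weiss}. Lemma \ref{negative} lets us make
the trace the smaller of the two.

\begin{proof}[Proof of Theorem \ref{bethe}]
Let $\rho$ be the Perron eigenvalue of $F$. Since $\det F<0$, the other
eigenvalue is negative, so $0<\tr\,F<\rho$.

Let $T^\circ$ be the bipartite graph obtained from $T$ by identifying $u$
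with $u'$, and give the resulting vertex level $3$. Then
$Z(T^\circ;\A^s)=\tr\,F$ for $s=1,2$. Pad $T^\circ$ $c$ times as in Lemma
\ref{padding}, call the result $S$, and let $G=S[N]$. Put
$\eta=\frac12\log(\rho/\tr\,F)$. For all large $N$, Proposition \ref{upper}
with $M=1$ gives
\[
Z(G)\le\big(e^\eta\gamma^c\,\tr\,F\big)^N=e^{-\eta N}(\gamma^c\rho)^N .
\]
So it suffices to find pseudomarginals on $G$ with
$\Phi(\tau)=N\log(\gamma^c\rho)$. We can then take $\varepsilon=\eta/|S|$.

Let $\ell$ and $\ell'$ be positive left and right eigenvectors of $F$ for
$\rho$, scaled so that $\pi_i=\ell_i\ell'_i$ is a probability distribution
on $\{1,2\}$. For an admissible coloring $\chi$ of $T$, set
\[
\mu(\chi)=\rho^{-1}\,\ell_{\chi(u)}\,\beta^{m(\chi)}\,\ell'_{\chi(u')} .
\]
The eigenvector equations show that $\mu$ is a probability distribution
whose marginals at $u$ and at $u'$ both equal $\pi$. Since $\mu$ is a
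product of vertex and edge factors on a tree, its entropy is
$\sum_x\Ent(\mu_x)-\sum_{xy}I(\mu_{xy})$. Hence the value of $\Phi$ on $T$
at the marginals of $\mu$ is
\[
\Ent(\mu)+\sum_\chi\mu(\chi)\log\beta^{m(\chi)}
=\log\rho-\sum_i\pi_i\log(\ell_i\ell'_i)=\log\rho+\Ent(\pi).
\]
These marginals also define pseudomarginals on $T^\circ$. Identifying $u$
with $u'$ removes one vertex term $\Ent(\pi)$ and changes nothing else, so
the value on $T^\circ$ is $\log\rho$.

Use these pseudomarginals on every copy of $T^\circ$ in $G$. Give each
padding vertex the uniform distribution on its list from $\A^1$; this
contributes $c\log\gamma$ for each copy of $S$. Give each added edge the
product of the distributions at its ends. These have disjoint supports, so
the edge contributes zero. The total is $N\log(\gamma^c\rho)$, as required.
\end{proof}

\appendix
\section{Random Covers}\label{appendix}

\begin{lemma}\label{random}
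Let $S$ be a marked graph, let $\delta>0$, and suppose
$N\ge16|S|/\delta^2$. For every $g$, the graph $S[N]$ has a
$\delta$-uniform cover of girth greater than $g$.
\end{lemma}

\begin{proof}
Form an $M$-fold cover by choosing an independent, uniformly random perfect
matching over each edge. We let $M$ tend to infinity with everything else
fixed.

Take $X,Y$ as in Definition \ref{uniform_def}. The number of edges between
them is a sum of independent hypergeometric variables, with total mean
$\lambda=|X||Y|/M\ge\delta^2N^2M$. The moment generating function of a
hypergeometric variable is at most that of the corresponding binomial
variable \cite[Theorem 4]{Hoeffding}. So the Chernoff bound applies, and the
number of edges is less than $\lambda/2$ with probability at most
\[
e^{-\lambda/8}\le e^{-2|S|NM}.
\]
There are at most $4^{|S|NM}$ pairs $X,Y$. Thus, with probability tending to
$1$, every such pair is joined by at least $\delta^2N^2M/2$ edges.

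Call a cycle short if its length is at most $g$. There are at most
$(|S|NM)^j$ potential cycles of length $j$, and each is present with
probability at most $(M-j)^{-j}$. So the expected number of short cycles is
at most some constant $C$ independent of $M$. By Markov's inequality, for
large $M$ there is a cover with the property in the previous paragraph and
with at most $2C$ short cycles.

We remove these by switching. Let $xy$ be an edge on a short cycle. Only a
bounded number of edges lie on short cycles or within distance $g$ of $xy$.
So for large $M$ there is an edge $x'y'$, over the same edge of $S[N]$ and
with $x'$ on the same side as $x$, that does neither. Replace $xy$ and
$x'y'$ by $xy'$ and $x'y$. The result is again a cover.

This creates no short cycle. A short cycle through exactly one new edge
would give a path of length less than $g$ from $\{x,y\}$ to $\{x',y'\}$ in
the old graph. A short cycle through both would give either such a path, or
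a path from $x'$ to $y'$ forming a short cycle with the old edge $x'y'$. Our
choice excludes both.

After at most $2C$ switches there are no short cycles left. We have removed
at most $4C$ edges, so for large $M$ the cover is $\delta$-uniform.
\end{proof}

\end{document}
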